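\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp oscillation conditions for the interior $L_p$ regularity of Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much spatial mean oscillation of the coefficients is allowed in the interior $L_p$ theory of nonstationary Stokes systems, in divergence form and in non-divergence form. Suppose that the gradient, respectively the Hessian, of a solution is in $L_{p_0}$. For $p_0>1$, it satisfies the interior $L_s(L_q)$ estimate if the oscillation is at most $c/\max\{p_0',q,q',\sqrt{sq},\sqrt{s'q'}\}$, where $c$ does not depend on the exponents. This threshold is optimal up to the value of $c$. For $p_0=1$, the estimate holds for all $1<s,q<\infty$ under the Dini mean oscillation condition, and regularity fails for every concave modulus which is not Dini. Nothing is assumed on the pressure or on the time derivative.
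\end{abstract}

\section{Introduction}

This paper is concerned with the nonstationary Stokes systems
\begin{equation}\label{div}
u_t-D_i\big(a^{ij}(x,t)D_ju\big)+\nabla\pi=\dv f,\qquad \dv u=g\quad\text{in }\Omega_T
\end{equation}
and
\begin{equation}\label{nondiv}
u_t-a^{ij}(x,t)D_{ij}u+\nabla\pi=f,\qquad \dv u=g\quad\text{in }\Omega_T .
\end{equation}
Here $\Omega_T=\Omega\times(-T,0]$, the domain $\Omega\subset\R^n$ is bounded, $n\ge2$, and repeated indices are summed. We put $m=1$ for \eqref{div} and $m=2$ for \eqref{nondiv}. We call $u$ a solution if $u,D^mu\in L_1(\Omega_T)$, $\dv u=g$, and the first equation holds when tested with divergence free fields in $C_c^\infty(\Omega\times(-T,0))$.

The potential flows of Serrin \cite{Se1} show that these systems do not regularize in time. Hence $D^mu$ can be in $L_{s,q}=L_s(dt;L_q(dx))$ only if the corresponding time integrability is assumed for $u$. Under such an assumption, interior regularity for constant coefficients was proved in \cite{CSYT,HLW}. For coefficients with small mean oscillation in $x$, H.~Dong and Phan \cite{DP} obtained a priori estimates. R.~Dong, Li and Wang \cite{DLW} improved the integrability of $D^mu$ from $L_{p_0}$ to $L_p$, $1<p_0<p<\infty$, when $u\in L_p$ and $A=(a^{ij})$ is H\"older continuous in $x$. The best result that we know is due to H.~Dong and Kwon \cite{DK1}. They pass from $L_{p_0}$, $p_0>1$, to $L_{s,q}$ when $u\in L_{s,1}$ and the mean oscillation of $A$ in $x$ is below an unspecified number depending on $p_0$, $s$ and $q$.

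Our purpose is to find the exact size of this number, and the exact condition at the endpoint $p_0=1$. It turns out that the two exponents $s$ and $q$ enter differently. An oscillation of size $\delta$ changes $D^mu$ by the relative amount $\delta$ from one scale to the next, and this restricts $q$ to $q\lesssim1/\delta$. We show that it changes $\int|D^mu(x,t)|^q\,dx$ only by the relative amount $q^2\delta^2$, because the first order term cancels after an integration by parts. This leads to the condition $sq\lesssim1/\delta^2$. Duality gives the remaining conditions, and examples show that all of them are needed.

For elliptic equations in divergence form, the optimal threshold $c\min\{1/p,1/p'\}$ was found by Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP}. Their proof uses the John--Nirenberg inequality for the coefficients, which is not available here because the oscillation in $x$ is small only on average in $t$. Counterexamples to parabolic estimates with measurable coefficients can be found in \cite{Kr,BMV}; see also \cite{DL}. We are not aware of an earlier sharp threshold in mixed norms.

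At $p_0=1$, elliptic regularity was proved by duality in \cite{Br,EM} for Dini continuous coefficients and in \cite{DKim} for coefficients of Dini mean oscillation. Stationary Stokes systems are treated in \cite{CD}. The pointwise bounds on which such arguments rest have been extended to parabolic equations \cite{DEK} and to nonstationary Stokes systems \cite{DK2}. Our positive result at $p_0=1$ follows this line. Irregular solutions for particular continuous coefficients were constructed in \cite{JMV,EM}. We construct them for every concave modulus of mean oscillation that is not Dini.

\medskip

To state the assumptions (the notation is listed at the end of this section), let
\[
\omega_A(r):=\sup_{Q_r(x,t)\subset\Omega_T}\fint_{Q_r(x,t)}|A(y,\tau)-\overline A_{K_r(x)}(\tau)|\,dy\,d\tau,
\qquad
N(s,q):=\max\big\{q,\ q',\ \sqrt{sq},\ \sqrt{s'q'}\big\}.
\]

($\mathbf{H_1}$) Ellipticity: $A$ is measurable and, for some $\lambda\in(0,1]$,
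\[
a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2\quad(\xi\in\R^n),\qquad |a^{ij}|\le\lambda^{-1}.
\]

($\mathbf{H_2}$) Oscillation: if $p_0>1$, there is $R_0>0$ such that
\begin{equation}\label{small}
\omega_A(r)\le\frac{c_0}{\max\{p_0',N(s,q)\}}\qquad\text{for }0<r\le R_0;
\end{equation}
if $p_0=1$, then
\begin{equation}\label{dini}
\int_0^1\frac{\omega_A(r)}r\,dr<\infty .
\end{equation}
The constant $c_0>0$ is fixed in the proofs and \emph{depends only on $n$ and $\lambda$}. The matrix $A$ need not be symmetric. In the next two theorems, $\tilde\Omega_T=\tilde\Omega\times(a,b]$ with $\tilde\Omega\subset\subset\Omega$ and $-T<a<b\le0$.

\begin{theorem}\label{T1}
Let $1\le p_0<\infty$ and $1<s,q<\infty$, and assume $(H_1)$ and $(H_2)$. Let $u\in L_{s,1}(\Omega_T)$ be a solution of \eqref{div} with $Du\in L_{p_0}(\Omega_T)$ and $f,g\in L_{s,q}(\Omega_T)$. Then $Du\in L_{s,q}(\tilde\Omega_T)$ and
\begin{equation}\label{E1}
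\|Du\|_{s,q;\tilde\Omega_T}\le C\big(\|u\|_{s,1;\Omega_T}+\|f\|_{s,q;\Omega_T}+\|g\|_{s,q;\Omega_T}\big),
\end{equation}
where $C$ depends only on $n,\lambda,s,q,\tilde\Omega_T,\Omega_T$ and on $R_0$ (on $\omega_A$ if $p_0=1$).
\end{theorem}

\begin{theorem}\label{T2}
Let $1\le p_0<\infty$ and $1<s,q<\infty$, and assume $(H_1)$ and $(H_2)$. Let $u\in L_{s,1}(\Omega_T)$ be a solution of \eqref{nondiv} with $D^2u\in L_{p_0}(\Omega_T)$ and $f,Dg\in L_{s,q}(\Omega_T)$. Then $D^2u\in L_{s,q}(\tilde\Omega_T)$ and
\begin{equation}\label{E2}
\|D^2u\|_{s,q;\tilde\Omega_T}\le C\big(\|u\|_{s,1;\Omega_T}+\|f\|_{s,q;\Omega_T}+\|Dg\|_{s,q;\Omega_T}\big),
\end{equation}
with $C$ as in Theorem \ref{T1}.
\end{theorem}

Every part of $(H_2)$ is sharp.

\begin{theorem}\label{T3}
Let $n\ge2$, $m\in\{1,2\}$, $\Omega_T=Q_1$, $\tilde\Omega_T=Q_{1/2}$ and $g=0$.

(i) There is $C_0=C_0(n)$ with the following property. If $1<s,q<\infty$ and $C_0/N(s,q)\le\frac12$, then no constant $C$ makes \eqref{E1} (for $m=1$) or \eqref{E2} (for $m=2$) true for all symmetric $A$ with $|A-I|\le C_0/N(s,q)$ and all solutions with bounded $D^mu$.

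(ii) Let $1<p<\infty$ and $pp'\ge16$. There are a symmetric $A=A(x)$ with $|A-I|\le8/(pp')$ and a stationary solution with $f=0$ such that $D^mu\in L_{p_0}(K_1)$ for all $p_0<p$, but $D^mu\notin L_p(K_{1/2})$.

(iii) Let $\omega:(0,\infty)\to(0,\infty)$ be concave and nondecreasing, with $\omega(0+)=0$ and $\int_0^1\omega(r)\,dr/r=\infty$. There are $A=a(x_1,t)I$ with $\frac12\le a\le1$ and $\omega_A\le\omega$, and a continuous solution with $f=0$, such that $D^mu\in L_1(Q_1)$ but $D^mu\notin L_p(Q_{1/2})$ for any $p>1$.
\end{theorem}

\begin{remark}
(i) H\"older continuity in $x$ implies \eqref{dini}, so the main theorems of \cite{DLW} hold also for $p_0=1$. For $p_0>1$, Theorems \ref{T1} and \ref{T2} are the interior theorems of \cite{DK1} with the optimal smallness condition.

(ii) For $s=q=p>p_0>1$, condition \eqref{small} reads $\omega_A\le c_0\min\{1-1/p_0,\,1/p\}$. When this minimum is small, Theorem \ref{T3}(ii) shows that the regularity itself fails if $c_0$ is replaced by $9$.

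(iii) For fixed $q$, the threshold has the order $s^{-1/2}$ as $s\to\infty$ and $(s-1)^{1/2}$ as $s\to1$. For fixed $s$, it has the order $q^{-1}$ as $q\to\infty$ and $q-1$ as $q\to1$.

(iv) Sharpness is meant among conditions on $\omega_A$, and we do not compute the best $c_0$. Coefficients with a special structure may allow larger oscillation.
\end{remark}

Section 2 collects the tools. Section 3 contains the sharp estimates for spatially periodic solutions. Theorems \ref{T1} and \ref{T2} are deduced in Section 4, and Theorem \ref{T3} is proved in Section 5.

\medskip
\noindent\textbf{Notations:}

$z=(x,t)$; \ $|z|:=|x|+|t|^{1/2}$; \ $p':=p/(p-1)$; \ $\jb y:=(1+|y|^2)^{1/2}$; \ $\hat\xi:=\xi/|\xi|$.

$K_r(x):=x+(-r,r)^n$; \ $J_r(t):=(t-r^2,t]$; \ $Q_r(z):=K_r(x)\times J_r(t)$; \ $K_r:=K_r(0)$; \ $Q_r:=Q_r(0)$.

$2^jQ:=Q_{2^jr}(z)$ for a cylinder $Q=Q_r(z)$; \ $\overline A_K(t):=\fint_KA(y,t)\,dy$; \ $[f]_{a,Q}:=(\fint_Q|f|^a)^{1/a}$.

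$\|f\|_{s,q;E}$ is the norm of $L_{s,q}(E)$. Matrices and tensors carry the Euclidean norm.

From now on $c$ and $C$ depend only on $n$ and $\lambda$, while $\tilde C$ may also depend on the exponents.

\section{Preliminary}

We begin with two real variable lemmas. For a locally integrable vector function $U$ on $\{t\le0\}$ and a cylinder $Q\subset\{t\le0\}$, let
\[
\osc(U;Q):=\min_y\Big(\fint_Q|U-y|^{1/2}\Big)^2,
\]
and let $U_Q$ be a minimizer. For every constant $y$ we have $|U_Q-y|^{1/2}\le2\fint_Q|U-y|^{1/2}$. In particular,
\begin{equation}\label{median}
|U_Q-y|\le4\fint_Q|U-y|,\qquad |U_P-U_Q|\le4\frac{|Q|^2}{|P|^2}\osc(U;Q)\quad\text{if }P\subset Q.
\end{equation}
Put $U^\sharp(z)=\sup_{Q\ni z}\osc(U;Q)$ and $\M_af(z)=\sup_{Q\ni z}[f]_{a,Q}$. Splitting a cylinder repeatedly into $2^{n+2}$ cylinders of half the radius gives its dyadic subcylinders. The next lemma is a form of Lerner's decomposition \cite{Le} and of the Gurov--Reshetnyak lemma (cf.\ \cite{Bo}).

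\begin{lemma}\label{stop}
(i) $\|U-U_Q\|_{L_q(Q)}\le Cq\|U^\sharp\|_{L_q(Q)}$ for $2\le q<\infty$.

(ii) Suppose that
\begin{equation}\label{GR}
\osc(U;P)\le\eps\jb{U_P}
\end{equation}
for all dyadic $P\subset Q$. If $q\ge1$ and $q\eps\le c$, then $\nu=|U-U_Q|/\jb{U_Q}$ satisfies
\[
\fint_Q\nu^a(1+\nu)^q\le C\eps^a\qquad\text{for }0\le a\le4.
\]

(iii) Suppose that \eqref{GR} holds for all cylinders, with $\eps\le c$. Let $P_0,\dots,P_k$ be cylinders such that any two consecutive ones are nested and their radii differ by a factor $2$. Then $|U_{P_k}-U_{P_0}|\le((1+C\eps)^k-1)\jb{U_{P_0}}$.
\end{lemma}

\begin{proof}
Given $P$, select the maximal dyadic $P'\subset P$ with $\fint_{P'}|U-U_P|^{1/2}>2\osc(U;P)^{1/2}$. They fill at most half of $P$, and by maximality $|U_{P'}-U_P|\le C\osc(U;P)$. On the rest $E_P$ of $P$ we have $|U-U_P|\le4\osc(U;P)$ a.e. Starting from $Q$ and repeating the selection, we get a family $\mathcal S$ with $|U-U_Q|\le C\sum_{P\in\mathcal S}\osc(U;P)1_P$ a.e.\ in $Q$. The sets $E_P$ are disjoint and $|P|\le2|E_P|$. Hence, for $\varphi\ge0$,
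\[
\int_Q|U-U_Q|\varphi\le C\int_QU^\sharp\,\M^d\varphi,
\]
where $\M^d$ is the dyadic maximal operator. Its norm on $L_{q'}$ is at most $q$, and (i) follows.

Under \eqref{GR}, each step of the selection multiplies $1+|U_P-U_Q|/\jb{U_Q}$ by at most $1+C\eps$. Thus $1+\nu\le(1+C\eps)^{k+1}$ on the sets $E_P$ of generation $k$, whose total measure is at most $2^{-k}|Q|$. Summation over $k$ gives (ii).

In (iii), \eqref{median} bounds $|U_{P_{i+1}}-U_{P_i}|$ by $C\eps\jb{U_P}$, where $P$ is the larger of the two cylinders. Since $\eps\le c$, it is at most $C\eps\jb{U_{P_i}}$, and we use induction.
\end{proof}

The second lemma goes back to Caffarelli and Peral \cite{CP} and Shen \cite{Sh}. Here $3J$ is the concentric triple of $J$.

\begin{lemma}\label{shen}
Let $1<a<b$, and let $\phi,\psi\ge0$ be bounded functions on $\R$ supported in $[-1,0]$. Suppose that on each interval $J$ with $|J|\le1$ we have $\phi\le\phi_1+\phi_2$, where $\phi_i\ge0$ and
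\[
\fint_J\phi_1\le C_*\fint_{3J}\psi,\qquad \Big(\fint_J\phi_2^b\Big)^{1/b}\le C_*\fint_{3J}(\phi+\psi).
\]
Then $\|\phi\|_a\le C(a,b,C_*)(\|\phi\|_1+\|\psi\|_a)$.
\end{lemma}

\begin{proof}
Let $M$ be the uncentered maximal operator on $\R$ and let $\mu>2\|\phi\|_1$. A component $J$ of $\{M\phi>\mu\}$ satisfies $|J|\le1$ and $\fint_{3J}\phi\le\mu$, and $M\phi\le\max\{M(\phi1_J),\mu\}$ on $J$. If $J$ contains a point where $M\psi\le\gamma\mu$, apply the weak $L_1$ and $L_b$ bounds of $M$ to $\phi_11_J$ and $\phi_21_J$. For $\gamma\le1\le K$ this gives
\[
|\{M\phi>2K\mu\}|\le C(b,C_*)(\gamma+K^{-b})|\{M\phi>\mu\}|+|\{M\psi>\gamma\mu\}|.
\]
Multiply by $\mu^{a-1}$, integrate, and take first $K$ large and then $\gamma$ small.
\end{proof}

Next we write both systems, together with their adjoints, in one form. For $m\in\{0,1,2\}$ let $\mathbb E_m=\R^n\otimes(\R^n)^{\otimes m}$, where the first index denotes the velocity component. A matrix $A$ maps $\mathbb E_m$ to $\mathbb E_{2-m}$, and $\Div$ acts on $\mathbb E_{2-m}$-valued fields, as follows:
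\[
\begin{array}{lll}
m=2:&(AU)^k=a^{ij}U^{kij},&(\Div H)^k=H^k;\\
m=1:&(AU)^{ki}=a^{ij}U^{kj},&(\Div H)^k=D_iH^{ki};\\
m=0:&(AU)^{kij}=a^{ij}U^k,&(\Div H)^k=D_{ij}H^{kij}.
\end{array}
\]
We study
\begin{equation}\label{sys}
u_t+\nabla\pi=\Div(AU+F),\qquad \dv u=0,\qquad U=D^mu.
\end{equation}

Let $\T=\R^n/4\mathbb Z^n$. A \emph{periodic} function is a function on $\T\times(-1,0]$, extended by zero to $t\le-1$. Its norm is written $\|\cdot\|_{s,q}$. In Sections 2--4 and in Proposition \ref{lam}, a function of $(x,t)$ is called \emph{smooth} if all its $x$-derivatives are bounded. Let $\mathbb P$ be the Leray projection, with symbol $\mathsf P_\xi=I-\hat\xi\otimes\hat\xi$ and $\mathsf P_0=0$. The operator $\D=D^m\mathbb P\Div$ has the symbol $|\xi|^2\Pi_\xi$, where
\[
\Pi_\xi H=-\big(\mathsf P_\xi H[\hat\xi]\big)\otimes\hat\xi^{\otimes m}
\]
and $H[\hat\xi]\in\R^n$ is the contraction of all indices but the first with $\hat\xi$.

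A periodic $U\in L_1$ is a \emph{periodic solution with data $F\in L_1$} if
\[
U_t=\D(AU+F)\quad\text{in }\T\times(-\infty,0).
\]
Then $u=\mathbb P\Div\int_{-1}^t(AU+F)$ solves \eqref{sys}. If $A$ and $F$ are smooth, the usual Galerkin and energy argument gives a unique smooth solution.

Let $B=B(t)$ satisfy $(H_1)$. On the range of $\Pi_\xi$, the map $|\xi|^2\Pi_\xi B$ is multiplication by $-B\xi\cdot\xi$. Hence $U$ is a periodic solution if and only if
\begin{equation}\label{rep}
U=T_B\big((A-B)U+F\big),\qquad
\widehat{T_Bf}(\xi,t):=\int_{-\infty}^te^{-\int_\tau^tB\xi\cdot\xi}\,|\xi|^2\Pi_\xi\hat f(\xi,\tau)\,d\tau .
\end{equation}
We write $T=T_I$. For smooth $A'$ satisfying $(H_1)$ and smooth $G$, the \emph{adjoint problem} is $V=T^*((A'-I)^*V+G)$. After the change $t\mapsto-1-t$ it is the periodic problem with $2-m$ in place of $m$, and with the transposed matrix if $m=1$. Pairing \eqref{rep} for $B=I$ with $(A'-I)^*V+G$ gives
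\begin{equation}\label{dual}
\int U\cdot G=\int F\cdot V+\int(A-A')U\cdot V .
\end{equation}

For $Q=Q_r(x_0,t_0)\subset\{t\le0\}$ define
\begin{equation}\label{tail}
\Lambda(f;Q):=\sum_{j\ge1}\Big(2^{-j}\fint_{2^jQ}|f|+4^{-j}\fint_{K_{2^jr}(x_0)\times J_r(t_0)}|f|\Big)\le2\sum_{j\ge1}2^{-j}[f]_{2,2^jQ}.
\end{equation}
The flat averages are caused by the pressure. As in \cite{DKim,DEK}, a weak type estimate lets us measure the data in $L_1$.

\begin{lemma}\label{kernel}
For smooth periodic $f$ we have $\osc(T_Bf;Q)\le C\Lambda(f;Q)$.
\end{lemma}

\begin{proof}
We use the following standard consequence of a dyadic decomposition in $\xi$. If a symbol is homogeneous of degree $d>0$ and smooth away from $0$, then its product with a Schwartz function has an inverse Fourier transform bounded by $C(1+|x|)^{-n-d}$. By scaling, the kernel $k(x,t,\tau)$ of $T_B$ on $\R^{n+1}$ satisfies, for $t>\tau$ and $\rho=|x|+(t-\tau)^{1/2}$,
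\begin{equation}\label{kb}
|k|+\rho|D_xk|+\rho^2\big(|\partial_tk|+|\partial_\tau k|\big)\le C\rho^{-n-2}.
\end{equation}
It vanishes for $t<\tau$. Thus, for $z=(x,t)\in Q$ and $z'=(y,\tau)\notin2Q$ with $\tau\le t_0$,
\begin{equation}\label{kd}
|k(x-y,t,\tau)-k(x_0-y,t_0,\tau)|\le\frac{Cr}{|z'-z_0|^{n+3}}+\frac{C1_{J_r(t_0)}(\tau)}{|z'-z_0|^{n+2}} .
\end{equation}
The integral of the right side over $\{|z'-z_0|>r\}$ is at most $C$. The analogous bound holds with the two variables exchanged, so $k$ satisfies H\"ormander's condition. By Plancherel's theorem in $x$ and Young's inequality in $t$, $T_B$ is bounded on $L_2(\R^{n+1})$. It is therefore of weak type $(1,1)$ \cite[Ch.~I, \S5]{St}, and Kolmogorov's inequality gives
\[
\Big(\fint_Q|T_B(f1_{2Q})|^{1/2}\Big)^2\le C\fint_{2Q}|f|.
\]
The same kernel represents $T_B$ on periodic functions. By \eqref{kd}, the contribution of $f1_{(2Q)^c}$ differs on $Q$ from a constant by at most $C\Lambda(f;Q)$.
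\end{proof}

Let $\A(\delta)$ be the class of $A$ on $\T\times\R$ which satisfy $(H_1)$, equal $I$ for $t\notin(-1,0]$, and have $\omega_A\le\delta$, the supremum in $\omega_A$ being taken over all cylinders of $\R^{n+1}$. This class is invariant under transposition and under $t\mapsto-1-t$. Mollification in $x$ does not increase $\omega_A$. Comparing a cylinder with larger ones, we also have
\begin{equation}\label{dbl}
\omega_A(r)\le C\int_r^{2r}\frac{\omega_A(\rho)}\rho\,d\rho .
\end{equation}

\begin{lemma}\label{coef}
(i) If $A$ satisfies $(H_1)$ and $\omega_A\le\delta$ in $Q_1$, it has an extension $\tilde A\in\A(C\delta)$ with $\omega_{\tilde A}(r)\le C\omega_A(\min\{r,1\})$.

(ii) If $A\in\A(\delta)$ and $Q=Q_r(x_0,t_0)$, there is $B(t)$ satisfying $(H_1)$ such that
\[
\sup_{j\ge0}\fint_{2^jQ}|A-B|\le C\delta,\qquad \Lambda(A-B;Q)\le C\tilde\omega_A(r),\quad\text{where }\ \tilde\omega_A(r):=\sum_{i\ge0}2^{-i}\omega_A(2^ir).
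\]
\end{lemma}

\begin{proof}
(i) Reflect $A$ evenly across the faces of $K_1$, and put $\tilde A=I$ for $t\notin(-1,0]$. For $r\le1$, the reflections fold the part of any $Q_r(z)$ in $\{-1<t\le0\}$ into a cylinder of radius $r$ inside $Q_1$, with multiplicity at most $2^n$. For $r>1$, compare $\tilde A$ with its mean over $K_1$.

(ii) If $|x-x'|_\infty\le\rho$, the cubes $K_\rho(x)$ and $K_\rho(x')$ overlap in a fixed fraction of their volume. So the mean of $|\overline A_{K_\rho(x)}-\overline A_{K_\rho(x')}|$ over $J_\rho(t_0)$ is at most $C\omega_A(\rho)$. Using chains of such cubes, we get
\begin{equation}\label{chain}
\fint_{K_R(x_0)\times J_\rho(t_0)}|A-\overline A_{K_\rho(x_0)}|\le C\frac R\rho\,\omega_A(\rho)\qquad(\rho\le R).
\end{equation}
For $t\le t_0$ put $B(t)=\overline A_{K_{2^ir}(x_0)}(t)$, where $i\ge0$ is the least integer with $t\in J_{2^ir}(t_0)$. For $t>t_0$ put $B=I$. By \eqref{chain},
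\[
\fint_{2^jQ}|A-B|\le C\sum_{i\le j}4^{i-j}2^{j-i}\omega_A(2^ir),\qquad
\fint_{K_{2^jr}(x_0)\times J_r(t_0)}|A-B|\le C2^j\omega_A(r).
\]
Both claims follow by summation.
\end{proof}

The last tool turns a local solution into a periodic one. Fix $\zeta\in C^\infty(\{t\le0\})$ with $\zeta=1$ on $Q_{1/2}$ and $\zeta=0$ outside $Q_{3/4}$. We identify $\T$ with $K_2$. Let $\|\cdot\|_*$ be the norm of $H^{-n-2}(K_1)$, and let
\[
\mathcal If(z)=\int_{Q_1\cap\{\tau<t\}}\frac{f(z')}{|z-z'|^{n+1}}\,dz',\qquad z'=(y,\tau).
\]
We call $L_{s_0,q_0}$ and $L_{s_1,q_1}$, with exponents in $[1,\infty]$, \emph{adjacent} if $|\frac1{s_0}-\frac1{s_1}|$ and $|\frac1{q_0}-\frac1{q_1}|$ are at most $\frac1{2n+4}$. The $L_b(\R^n)$ norm of $|z|^{-n-1}$ at time $t$ is at most $Ct^{-(1+n/b')/2}$. By Young's inequality, $\mathcal I$ is therefore bounded between adjacent spaces, and
\begin{equation}\label{short}
\|\mathcal If\|_{s,q}\le C\tau^{1/2}\|f\|_{s,q;Q_1}\qquad\text{if }f=0\text{ for }t<-\tau .
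\end{equation}

\begin{lemma}\label{loc}
Let $A\in\A(\delta)$, and let $u$ solve \eqref{sys} in $Q_1$ with $u,U,F\in L_1(Q_1)$. There is a periodic $W$ such that $\zeta U-W$ is a periodic solution with data $\zeta F+(A-I)W$, and
\[
|W(x,t)|\le C\,\mathcal I(|U|+|F|)(x,t)+C\|U(t)\|_* .
\]
\end{lemma}

\begin{proof}
Let $f=1_{Q_1}((A-I)U+F)$ and $h=U-Tf$. Testing \eqref{sys} with the divergence free fields $(\Delta-\nabla\dv)\varphi$ gives $(\partial_t-\Delta)\Delta U=D^m(\Delta-\nabla\dv)\Div f$ in $Q_1$. The distribution $Tf$ satisfies the same equation, so $\Delta h$ is caloric in $Q_1$. The interior estimate for the heat equation, followed by that for the Poisson equation at fixed time, yields
\[
|h(x,t)|\le C\|h(t)\|_*+C\int_{-1}^t\|h(\tau)\|_*\,d\tau\qquad\text{in }Q_{3/4}.
\]
By \eqref{rep}, $\|Tf(t)\|_*\le C\int_{-1}^t\|f(\tau)\|_1\,d\tau$. Since the kernel of $\mathcal I$ is bounded below, $\zeta h$ satisfies the bound claimed for $W$. By \eqref{kb} and $|\zeta(z)-\zeta(z')|\le C|z-z'|$, we also have $|\zeta Tf-T(\zeta f)|\le C\mathcal I|f|$. This holds first for smooth $f$ and then by density; the periodic images of $Q_1$ contribute at most $C\int_{-1}^t\|f\|_1$.

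Put $W=\zeta h+\zeta Tf-T(\zeta f)$. Then $\zeta U-W=T(\zeta f)$ and
$\zeta f=(A-I)(\zeta U-W)+\zeta F+(A-I)W$, which is \eqref{rep}.
\end{proof}

\section{Estimates for periodic Stokes systems}

In this section $m\in\{0,1,2\}$. We call a pair $(X,Y)$ of mixed norm spaces \emph{$\delta$-admissible} if
\[
\|U\|_Y\le\tilde C\|F\|_X
\]
with one constant for all $m$, all smooth $A\in\A(\delta)$ and all smooth periodic solutions $U$ with smooth data $F$. We call $X$ $\delta$-admissible if $(X,X)$ is. By \eqref{dual} with $A'=A$, the pair $(X,Y)$ is $\delta$-admissible if and only if the pair $(Y',X')$ with conjugate exponents is. Our aim is the following.

\begin{theorem}\label{per}
If $1<s,q<\infty$ and $\delta N(s,q)\le c$, then $L_{s,q}$ is $\delta$-admissible.
\end{theorem}

The main step is part (ii) of the next proposition.

\begin{proposition}\label{key}
(i) If $\delta\max\{q,q'\}\le c$, then $L_q$ is $\delta$-admissible.

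(ii) If $2\le q\le s<\infty$ and $\delta\sqrt{sq}\le c$, then $(L_\infty,L_{s,q})$ is $\delta$-admissible.

(iii) Let $A\in\A(c)$ and $F$ be smooth, and let $\omega_A\le\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$. Then
$\|U\|_\infty\le C(n,\lambda,\omega)(\|F\|_\infty+\|DF\|_\infty)$.
\end{proposition}

We prove it with two lemmas, in which $A\in\A(\delta)$, $F$ and $U$ are smooth and $0<\delta\le c$.

\begin{lemma}\label{first}
For every cylinder $Q\subset\{t\le0\}$,
\begin{equation}\label{K}
\osc(U;Q)\le C\delta|U_Q|+C\sum_{j\ge1}2^{-j}\Big(\delta^{1/4}[U-U_Q]_{4,2^jQ}+[F]_{2,2^jQ}\Big).
\end{equation}
If $\|F\|_\infty\le\delta$, then \eqref{GR} holds for all such cylinders with $\eps=C_1\delta$, where $C_1=C_1(n,\lambda)\ge1$.
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{coef}(ii). By \eqref{rep} and Lemma \ref{kernel},
\[
\osc(U;Q)\le C|U_Q|\Lambda(A-B;Q)+C\Lambda(|A-B||U-U_Q|+|F|;Q).
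\]
Since $A-B$ is bounded, $[A-B]_{4,2^jQ}\le C\delta^{1/4}$. Now \eqref{tail} and H\"older's inequality give \eqref{K}.

Since $U$ is bounded, $2^{-k}U$ satisfies \eqref{GR} for large $k$. Suppose that $V=\theta U$ satisfies \eqref{GR} for some $\theta\le1$, with $V_Q=\theta U_Q$. By Lemma \ref{stop}(ii) and (iii), if $\eps\le c$,
\[
[V-V_Q]_{4,2^jQ}\le C\eps\jb{V_{2^jQ}}+|V_{2^jQ}-V_Q|\le C\eps2^{j/2}\jb{V_Q}.
\]
Hence \eqref{K} gives $\osc(V;Q)\le C(\delta+\delta^{1/4}\eps)\jb{V_Q}\le\frac\eps2\jb{V_Q}$, if we fix $C_1$ large and then take $\delta$ small. So $2V$ satisfies \eqref{GR}. After $k$ steps we reach $U$.
\end{proof}

The next lemma contains the cancellation mentioned in the introduction.

\begin{lemma}\label{second}
Let $\|F\|_\infty\le\delta$, $\eps=C_1\delta$, $q\ge2$ and $q\eps\le c$. Put $\Phi(t)=\int_\T\jb{U(x,t)}^q\,dx$. For every $J=J_r(t_0)\subset(-1,0]$ with $r=2^{-k}$, $k\ge0$,
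\[
\inf_{a\in\R}\fint_J|\Phi-a|\le Cq^2\eps^2\fint_J\Phi .
\]
\end{lemma}

\begin{proof}
For $i\in\mathbb Z^n$ let $Q^i=Q_r(ri,t_0)$ and $y_i=U_{Q^i}$, chosen periodically in $i$. Let $\sum'$ denote summation over one period, and put $\Sigma=r^n\sum'_i\jb{y_i}^q$. By Lemma \ref{first}, $|U-y_i|\le4\eps\jb{y_i}$ on at least half of $Q^i$. Since $q\eps\le c$, it follows that $\Sigma\le C\fint_J\Phi$.

Choose $0\le\eta\in C_c^\infty(K_1)$ such that the functions $\eta_i(x)=\eta(x/r-i)$ sum to one. Let $\Psi(y)=\jb y^q$, so that $|D^2\Psi(y)|\le Cq^2\jb y^{q-2}$. Expanding $\Psi(U)$ about $y_i$ on the support of $\eta_i$, we obtain
\[
\Phi(t)=a_0+\int_\T G\cdot U(t)\,dx+R(t),\qquad G(x):=\sum_i\eta_i(x)D\Psi(y_i),
\]
with a constant $a_0$. By Lemma \ref{stop}(ii),
\[
\fint_J|R|\le Cq^2r^n{\sum_i}'\fint_{Q^i}\big(\jb{y_i}+|U-y_i|\big)^{q-2}|U-y_i|^2\le Cq^2\eps^2\Sigma .
\]
It remains to show that the linear term varies over $J$ by at most $Cq^2\eps^2\Sigma$.

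For $j\ne i$, we can join $Q^i$ to $Q^j$ by a chain as in Lemma \ref{stop}(iii) of length at most $C\log(2|i-j|)$, by first doubling and then halving the radius. Since $q\eps\le c$, this gives
\begin{equation}\label{DG}
|D\Psi(y_j)-D\Psi(y_i)|\le Cq^2\eps\,|i-j|^{1/2}\jb{y_i}^{q-1}.
\end{equation}
Write $\D^*=D_l\mathcal R_l$ with $\mathcal R_l=D_l\Delta^{-1}\D^*$. The symbol of $\mathcal R_l$ is homogeneous of degree one. As in the proof of Lemma \ref{kernel},
\[
r|\mathcal R_l\eta_j|+r^2|D\mathcal R_l\eta_j|\le C(1+|i-j|)^{-n-1}\qquad\text{on }K_r(ri).
\]
Let $Y_l=\mathcal R_lG$. Since $\mathcal R_l$ annihilates constants, $Y_l=\sum_j(\mathcal R_l\eta_j)(D\Psi(y_j)-D\Psi(y_i))$. By \eqref{DG},
\begin{equation}\label{Y}
r|Y_l|+r^2|DY_l|\le Cq^2\eps\jb{y_i}^{q-1}\qquad\text{on }K_r(ri).
\end{equation}
Now we use the equation. Each $D_l(\eta_iY_l)$ has integral zero, so
\[
\frac d{dt}\int_\T G\cdot U\,dx=\int_\T D_lY_l\cdot(AU+F)\,dx
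={\sum_i}'\int D_l(\eta_iY_l)\cdot\big(AU+F-\overline A_{K_r(ri)}(t)y_i\big)\,dx .
\]
The last bracket equals $A(U-y_i)+(A-\overline A_{K_r(ri)})y_i+F$. The mean of its absolute value over $Q^i$ is at most $C\eps\jb{y_i}$. Together with \eqref{Y}, this gives
\[
\int_J\Big|\frac d{dt}\int_\T G\cdot U\,dx\Big|\,dt\le Cq^2\eps^2\Sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
(i) Let $q\ge8$. For $z\in Q$, Lemma \ref{stop}(i) and \eqref{median} give $|U_Q|\le4\M_1U(z)$ and $[U-U_Q]_{4,2^jQ}\le C(j+1)\M_4U^\sharp(z)$. Thus \eqref{K} implies
\[
U^\sharp\le C\delta\M_1U+C\delta^{1/4}\M_4U^\sharp+C\M_2F .
\]
These maximal operators are bounded on $L_q(\T\times(-\infty,0))$ uniformly in $q\ge8$, and $U^\sharp\le\M_1U\in L_q$. Absorbing the middle term, we get $\|U^\sharp\|_q\le C\delta\|U\|_q+C\|F\|_q$. The function $U$ has mean zero on $Q_2$, which is a full period in $x$. So Lemma \ref{stop}(i) gives
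\[
\|U\|_q\le2\|U-U_{Q_2}\|_{L_q(Q_2)}\le Cq\delta\|U\|_q+Cq\|F\|_q .
\]
This proves (i) for $q\ge8$. The case $q\le8/7$ follows by duality, and the rest by interpolation.

(ii) We may take $\delta=c/\sqrt{sq}$ and $\|F\|_\infty=\delta$. Since $q\le s$, Lemma \ref{second} applies. Regard $\Phi$ as a function on $Q_1$ independent of $x$. By Lemma \ref{second} and \eqref{median}, $\fint_P\Phi\le2\Phi_P$ for each dyadic $P\subset Q_1$. Hence $\Phi$ satisfies \eqref{GR} with $Cq^2\delta^2$ in place of $\eps$. As $(s/q)q^2\delta^2$ is small, Lemma \ref{stop}(ii) with exponent $s/q$ and $a=0$ gives
\[
\|U\|_{s,q}^q\le\|\Phi\|_{L_{s/q}(-1,0)}\le\tilde C(1+\|U\|_q^q).
\]
By (i), the right side is at most $\tilde C$.

(iii) The operator $T_B$ annihilates functions of $t$ alone, so we may replace $F$ by $F-F(x_0,t)$ in \eqref{rep}. Lemmas \ref{kernel} and \ref{coef}(ii) then give, for $r\le1$,
\[
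\osc(U;Q_r(z_0))\le C\tilde\omega_A(r)\|U\|_\infty+Cr^{1/2}(\|F\|_\infty+\|DF\|_\infty).
\]
Since $U$ is continuous, \eqref{median} gives $|U(z_0)|\le4[U]_{2,Q_r(z_0)}+C\sum_{i\ge0}\osc(U;Q_{2^{-i}r}(z_0))$. By \eqref{dbl}, $\sum_i\tilde\omega_A(2^{-i}r)\to0$ as $r\to0$, at a rate determined by $\omega$. Fix $r$ small, absorb $\|U\|_\infty$, and use (i) with $q=2$.
\end{proof}

Admissibility carries over to rough coefficients and rough solutions.

\begin{lemma}\label{rough}
Let $A\in\A(\delta)$ with $\delta\le c$, and let $(X_i,Y_i)$, $i=1,2$, be $\delta$-admissible with $Y_i$ reflexive. Let $U\in L_1$ be a periodic solution with data $F_1+F_2$, $F_i\in X_i$. Suppose that $U$ lies in a sum of reflexive $\delta$-admissible spaces, or that $A$ satisfies \eqref{dini}. Then
\[
\|U\|_{Y_1+Y_2}\le\tilde C\big(\|F_1\|_{X_1}+\|F_2\|_{X_2}\big).
\]
\end{lemma}

\begin{proof}
Let $A_j$ be mollifications of $A$ in $x$, and let $V_j$ solve the adjoint problem for $A_j$ with a fixed smooth $G$. In the first case, $V_j$ is bounded in the dual of each space in the sum, and $(A-A_j)U\to0$ in the sum by dominated convergence. In the second case, $V_j$ is bounded in $L_\infty$ by Proposition \ref{key}(iii), and $(A-A_j)U\to0$ in $L_1$. In both cases the last term of \eqref{dual} tends to zero. Hence
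\[
\Big|\int U\cdot G\Big|\le\tilde C\sum_i\|F_i\|_{X_i}\|G\|_{Y_i'}.
\]
The claim follows because $Y_1+Y_2$ is the dual of $Y_1'\cap Y_2'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
The case $s=q$ is Proposition \ref{key}(i). Since $N(s',q')=N(s,q)$, we may assume $q<s$ by duality.

\emph{Step 1.} Let $u$ solve \eqref{sys} in $Q_1$ with $F=0$, and let $\omega_A\le\delta$ there. We claim that, for some $\theta=\theta(n)>0$,
\begin{equation}\label{hom}
\|U\|_{2s,q;Q_\theta}\le\tilde C\Big(\|U\|_{L_q(Q_1)}+\sup_t\|U(t)\|_*\Big).
\end{equation}
Extend $A$ by Lemma \ref{coef}(i). If $L_{p_1}$ and $L_{p_2}$ are adjacent and $C\delta$-admissible, Lemmas \ref{loc} and \ref{rough} give
\[
\|U\|_{L_{p_2}(Q_{1/2})}\le\tilde C\Big(\|U\|_{L_{p_1}(Q_1)}+\sup_t\|U(t)\|_*\Big).
\]
We rescale $Q_{1/2}$ to $Q_1$, extend the rescaled coefficients anew, and repeat. By Proposition \ref{key}(i), at most $2n+4$ steps lead from the exponent $\min\{q,2n+4\}$ to $2n+4$. In one more step Lemma \ref{loc} gives $W\in L_\infty$. The pair $(L_\infty,L_{2s,\max\{q,2\}})$ is $C\delta$-admissible by Proposition \ref{key}(ii), so Lemma \ref{rough} yields \eqref{hom}.

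\emph{Step 2.} Let $U$ be a smooth periodic solution with $F=0$ for $t\in J_r(t_0)$, where $r\le1$ and $t_0\le0$. For these times $U_t=\Delta Z$ with $Z=\Delta^{-1}\D(AU)$. By Mikhlin's theorem, $\|Z(t)\|_{L_q(\T)}\le\tilde C\|U(t)\|_{L_q(\T)}$. After rescaling $Q_r(x,t_0)$ to $Q_1$, the identity $U_t=\Delta Z$ bounds $\sup_t\|U(t)\|_*$ by $C\int_{Q_1}(|U|+|Z|)$. Thus \eqref{hom} gives, with $b=2s/q$,
\[
\Big(\fint_{J_{\theta r}(t_0)}\Big(\fint_{K_{\theta r}(x)}|U|^q\,dy\Big)^bdt\Big)^{1/b}\le\tilde C\fint_{Q_r(x,t_0)}\big(|U|^q+|Z|^q\big).
\]
Integrating over $x\in\T$ and using Minkowski's inequality, we obtain
\begin{equation}\label{RH}
\Big(\fint_{J_{\theta r}(t_0)}\|U(t)\|_q^{qb}\,dt\Big)^{1/b}\le\tilde C\fint_{J_r(t_0)}\|U(t)\|_q^q\,dt .
\end{equation}

\emph{Step 3.} For general smooth $F$, put $\phi=\|U(t)\|_q^q$ and $\psi=\|F(t)\|_q^q$, extended by zero. Given $J$ with $|J|=r^2\le1$, let $U_1$ be the solution with data $F1_{3J}$, let $U_2=U-U_1$, and put $\phi_i=2^q\|U_i(t)\|_q^q$. Proposition \ref{key}(i) gives $\int\phi_1\le\tilde C\int_{3J}\psi$. Cover $J\cap(-\infty,0]$ by boundedly many intervals $J_{\theta r}(t_0)$ with $t_0\in\overline J$, $t_0\le0$. Then \eqref{RH} gives
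\[
\Big(\fint_J\phi_2^b\Big)^{1/b}\le\tilde C\fint_{3J}\phi_2\le\tilde C\fint_{3J}(\phi+\psi).
\]
Since also $\|\phi\|_1\le\tilde C\|\psi\|_1$, Lemma \ref{shen} with $a=s/q$ completes the proof.
\end{proof}

\section{Regularity for Stokes systems in divergence form and in non-divergence form}

We treat Theorems \ref{T1} and \ref{T2} together. They reduce to the following normalized statement.

\begin{theorem}\label{norm}
Let $m\in\{1,2\}$. Suppose that $(H_1)$ and $\omega_A\le\delta$ hold in $Q_1$, with $\delta N(s,q)\le c_0$. Let $u\in L_{s,1}(Q_1)$ solve \eqref{sys} in $Q_1$ with $F\in L_{s,q}(Q_1)$.

(i) Let $U\in L_{p_0}(Q_1)$, where either $p_0>1$ and $\delta p_0'\le c_0$, or $p_0=1$ and \eqref{dini} holds. Then $U\in L_{s,q}(Q_\theta)$ for some $\theta=\theta(n)>0$.

(ii) If $U\in L_{s,q}(Q_1)$, then $\|U\|_{s,q;Q_{1/2}}\le\tilde C(\|u\|_{s,1;Q_1}+\|F\|_{s,q;Q_1})$.
\end{theorem}

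\begin{proof}
Let $X=L_{s,q}$. Note that $\|U(t)\|_*\le C\|u(t)\|_{L_1(K_1)}$, which is in $L_s(-1,0)$. After each rescaling we extend the coefficients by Lemma \ref{coef}(i).

(i) Let $p_0>1$. We may assume $p_0\le2$, so that $N(p_0,p_0)=p_0'$. The function $\log N$ is convex in $(1/s,1/q)$. By Theorem \ref{per}, if $c_0$ is small, all spaces on the segment from $(1/p_0,1/p_0)$ to $(1/s,1/q)$ are $C\delta$-admissible. Divide this segment into $2n+4$ equal parts. We get spaces $X_0=L_{p_0},X_1,\dots,X_{2n+4}=X$, each adjacent to the next.

Suppose that $U\in X_j+X$ on $Q_1$. The function $W$ of Lemma \ref{loc} then belongs to both $X_j+X$ and $X_{j+1}+X$. Hence $\zeta U-W\in X_j+X$ is a periodic solution with data in $X_{j+1}+X$. By Lemma \ref{rough}, $U\in X_{j+1}+X$ on $Q_{1/2}$. Rescaling and repeating, we reach $X$.

If $p_0=1$, we first make one such step from $L_1$ to the adjacent space $L_{p_1}$ with $p_1'=2n+4$, using the Dini alternative in Lemma \ref{rough}. Then we continue from $L_{p_1}+X$ as before.

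(ii) Let $0<\tau\le\frac14$, $\hat Q_r(z)=K_r(x)\times(t-\tau r^2,t]$ and $E=\|u\|_{s,1;Q_1}+\|F\|_{s,q;Q_1}$. Choose a cutoff $\vartheta(t)$ with $\vartheta=0$ for $t\le-\tau$, $\vartheta=1$ for $t\ge-\tau/4$ and $|\vartheta'|\le C/\tau$. Write $u=\Div\bar u$, where $\bar u=u$ if $m=2$, and $\bar u^{ki}=\delta^{i1}\int_{-1}^{x_1}u^k\,dx_1$ if $m=1$. Then $\vartheta u$ solves \eqref{sys} with data $\vartheta F+\vartheta'\bar u$. Lemmas \ref{loc} and \ref{rough}, Theorem \ref{per} and \eqref{short} give
\[
\|U\|_{s,q;\hat Q_{1/2}}\le\tilde C\big(\tau^{1/2}\|U\|_{s,q;\hat Q_1}+\tau^{-1}\|u\|_{s,q;\hat Q_1}+E\big),
\]
with $\tilde C$ independent of $\tau$. On $K_1$ we have $\|u(t)\|_q\le\tau^2\|U(t)\|_q+\tilde C_\tau\|u(t)\|_1$. Inserting this and scaling, we get
\begin{equation}\label{abs}
\|U\|_{s,q;\hat Q_{r/2}(z)}\le\tilde C\tau^{1/2}\|U\|_{s,q;\hat Q_r(z)}+\tilde C_\tau r^{-n-2}E\qquad\text{if }Q_r(z)\subset Q_1.
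\end{equation}
Let $S<\infty$ be the supremum of $r^{n+2}\|U\|_{s,q;\hat Q_{r/2}(z)}$ over all $Q_r(z)\subset Q_1$. Split $\hat Q_{r/2}(z)$ into $8^{n+2}$ sets $\hat Q_{r/16}(z_i)$ and apply \eqref{abs} to each. Since $Q_{r/4}(z_i)\subset Q_1$, we obtain $S\le\tilde C\tau^{1/2}S+\tilde C_\tau E$. For small $\tau$ this gives $S\le\tilde CE$, and a covering of $Q_{1/2}$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Choose $R>0$ such that, for every $z_0$ in the closure of $\tilde\Omega_T$, we have $Q_{2R}(z_0)\subset\Omega_T$ and the smallness conditions of Theorem \ref{norm} hold for the restriction of $A$ to $Q_R(z_0)$. If $p_0=1$, this is possible by the comparison that gave \eqref{dbl}. Rescale $Q_R(z_0)$ to $Q_1$.

If $m=2$, Poincar\'e's inequality and $\int g\varphi\,dx=-\int u\cdot\nabla\varphi\,dx$ give $\|g\|_q\le\tilde C(\|Dg\|_q+\|u\|_1)$ on $K_2$ for a.e.\ $t$. Let $\eta\in C_c^\infty(K_2)$ equal $1$ on $K_1$, and let $w$ be the gradient of the Newtonian potential of $\eta g$, so that $\dv w=\eta g$. By the Calder\'on--Zygmund inequality, the $L_{s,q}(Q_1)$ norms of $w$ and $D^mw$ are bounded by the right side of \eqref{E1} or \eqref{E2}. Since $w$ is a gradient, $u-w$ solves \eqref{sys} in $Q_1$ with $F=f+AD^mw$.

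Theorem \ref{norm}(i) gives $D^m(u-w)\in L_{s,q}(Q_\theta)$. Part (ii), applied in $Q_\theta$, gives the estimate in $Q_{\theta/2}$. Finitely many such cylinders cover $\tilde\Omega_T$.
\end{proof}

\section{Sharpness of the assumptions}

In this section we prove Theorem \ref{T3}. Now $c$ and $C$ depend only on $n$. We start with the stationary examples; for $m=1$ they are built from those of Meyers \cite{Me} and Serrin \cite{Se2}.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By adding dummy variables, it suffices to take $n=2$. In polar coordinates $(r,\varphi)$ let
\[
A=\mathbf e_r\otimes\mathbf e_r+\kappa\,\mathbf e_\varphi\otimes\mathbf e_\varphi,\qquad u=\nabla^\perp\psi,\qquad\alpha=m-2/p.
\]
If $m=1$, take $\psi=r^{\alpha+1}$ and $\kappa=\alpha^2=1-4/(pp')$. The components of $u$ are multiples of $r^\alpha\sin\varphi$ and $r^\alpha\cos\varphi$, so $D_i(a^{ij}D_ju)=0$ for $r>0$.

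If $m=2$, take $\psi=r^{\alpha+1}\cos\varphi$. Then $2\nabla\psi=r^\alpha\big((\alpha+2)(1,0)+\alpha(\cos2\varphi,\sin2\varphi)\big)$. The operator $a^{ij}D_{ij}$ multiplies $r^\alpha e^{il\varphi}$ by $r^{-2}\mu_l$, where $\mu_l=\alpha(\alpha-1)+\kappa(\alpha-l^2)$. Therefore
\[
\operatorname{curl}(a^{ij}D_{ij}u)=\dv(a^{ij}D_{ij}\nabla\psi)=\tfrac12\big((\alpha^2-4)\mu_0+\alpha^2\mu_2\big)r^{\alpha-3}\cos\varphi .
\]
This vanishes for
\[
\kappa=1-\frac{\alpha(4-\alpha^2)}{2+2\alpha-\alpha^2},\qquad\text{and then}\quad|1-\kappa|\le2\alpha(2-\alpha)=\frac8{pp'}.
\]

The distributions $D_i(a^{ij}D_ju)$, respectively $\operatorname{curl}(a^{ij}D_{ij}u)$, are thus supported at the origin. They are homogeneous of degree $-1-2/p$, which is not an integer, so they vanish. Hence $u$ is a solution. Finally, $D^mu$ is nonzero and homogeneous of degree $-2/p$.
\end{proof}

The factor $\sqrt{sq}$ needs time dependent coefficients. We use a staircase laminate in the sense of Faraco \cite{Fa}, with layers alternately in $x$ and in $t$. Fast oscillations play the role of independent signs, as in \cite{Bou}.

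\begin{proposition}\label{lam}
There are $c_2,C_2>0$, depending only on $n$, with the following property. Let $m\in\{0,1,2\}$, $0<\tau\le1$, $q\delta\le c_2$ and $\delta\sqrt{sq}\ge C_2$. Then $\|U\|_{s,q}/\|F\|_{s,q}$ is unbounded over smooth periodic solutions with smooth symmetric $A$, $|A-I|\le2\delta$, and smooth $F$ vanishing for $t<-\tau$.
\end{proposition}

Let $\Xi=\{-1,0,1\}^n\setminus\{0\}$, and let $\mathbb V\subset\mathbb E_m$ be the sum of the ranges of $\Pi_\xi$, $\xi\in\Xi$. Let $(\xi_k,E_k)$, $1\le k\le d$, list all pairs with $\xi_k\in\Xi$ and $E_k$ in a fixed orthonormal basis of the symmetric matrices. Extend this list periodically in $k$. Put $\Pi_k=\Pi_{\xi_k}$ and $S_k=\Pi_kE_k:\mathbb E_m\to\mathbb V$.

\begin{lemma}\label{alg}
For every unit $y\in\mathbb V$ and $q\ge1$, we have $\sum_{k=1}^d\big(|S_ky|^2+(q-2)(y\cdot S_ky)^2\big)\ge cq$.
\end{lemma}

\begin{proof}
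Each summand equals $\big(|S_ky|^2-(y\cdot S_ky)^2\big)+(q-1)(y\cdot S_ky)^2$. By compactness, it suffices to show that the span of the $S_ky$ contains a tensor not parallel to $y$ and a tensor not orthogonal to $y$.

Let $R(y)\subset\R^n$ be spanned by the vectors obtained from $y$ by fixing its last $m$ indices. Since $y$ is symmetric in these indices, $(Ey)[\hat\xi]$ runs through $R(y)$ as $E$ runs through the symmetric matrices. So the span of the $S_ky$ contains $\mathsf P_\xi w\otimes\hat\xi^{\otimes m}$ for all $\xi\in\Xi$ and $w\in R(y)$.

Fix $0\ne w\in R(y)$. If $m\ge1$, two directions of $\Xi$ parallel neither to $w$ nor to each other give two independent tensors. If $m=0$, a direction of $\Xi$ neither parallel nor orthogonal to $y$ gives $\mathsf P_\xi y$ not parallel to $y$. This proves the first claim. Since $0\ne y\in\mathbb V$, there is $\xi\in\Xi$ with $\mathsf P_\xi y[\hat\xi]\ne0$. Taking $w=y[\hat\xi]$ proves the second.
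\end{proof}

\begin{proof}[Proof of Proposition \ref{lam}]
\emph{Step 1: a martingale.} Fix $l\ge1$ and let $k_0=ld$. Define linear maps $H_k,\Gamma_k:\mathbb E_m\to\mathbb E_{2-m}$ by $H_{k_0}=0$ and, going backwards,
\begin{equation}\label{rec}
\Gamma_k=\delta E_k+\tfrac12H_k\Pi_k\Gamma_k,\qquad H_{k-1}=\tfrac12H_k+\delta E_k\Pi_k\Gamma_k .
\end{equation}
The operator norms of $E_k$ and $\Pi_k$ are at most one. By induction, for $\delta\le\frac12$ the first equation is solvable and $\|H_k\|\le4\delta^2$, $\|\Gamma_k\|\le2\delta$, $\|\Gamma_k-\delta E_k\|\le4\delta^3$. By \eqref{rec},
\begin{equation}\label{id}
\big(\tfrac12H_k+\sigma\delta E_k\big)(I+\sigma\Pi_k\Gamma_k)=H_{k-1}+\sigma\Gamma_k\qquad\text{for }\sigma=\pm1.
\end{equation}
Let $\sigma_k$ be independent fair signs, $y_0\in\mathbb V$, and $y_k=(I+\sigma_k\Pi_k\Gamma_k)y_{k-1}\in\mathbb V$. If $|y_0|=1$, then $y_d-y_0$ has mean zero and equals $\delta\sum_{k\le d}\sigma_kS_ky_0+O(\delta^2)$. Taylor's formula and Lemma \ref{alg} give, for $q\delta\le c_2$,
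\[
\mathbf E|y_d|^q\ge1+\frac{q\delta^2}2\sum_{k=1}^d\big(|S_ky_0|^2+(q-2)(y_0\cdot S_ky_0)^2\big)-Cq^3\delta^3\ge1+cq^2\delta^2 .
\]
The same holds for each later block of $d$ steps. Thus, for every $y_0\in\mathbb V$,
\begin{equation}\label{grow}
\mathbf E|y_{k_0}|^q\ge(1+cq^2\delta^2)^l|y_0|^q .
\end{equation}

\emph{Step 2: fast oscillations.} Let $\sigma(\cdot)=\operatorname{sgn}\sin(\frac\pi2\,\cdot)$. For bounded periodic $G$, $\xi\in\Xi$ and integers $M\to\infty$,
\begin{equation}\label{fast}
T\big(\sigma(M\xi\cdot x)G\big)-\sigma(M\xi\cdot x)\Pi_\xi G\to0,\qquad T\big(\sigma(Mt)G\big)\to0
\end{equation}
in every $L_p$, $1<p<\infty$. Indeed, $T$ is bounded on $L_p$ by Proposition \ref{key}(i) with $A=I$. So we may take $G=\gamma(t)e^{i\eta\cdot x}$ with $\gamma\in C_c^\infty(-1,0)$, and replace $\sigma$ by one nonconstant Fourier mode. Then \eqref{fast} follows directly from \eqref{rep}.

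\emph{Step 3: the laminate.} Let $f_0=1_{(-\tau,0]}(t)\cos(\pi x_1/2)G_0$, where the constant $G_0$ has $\Pi_{\mathbf e_1}G_0\ne0$. Then $Y_0=Tf_0$ is bounded, nonzero and $\mathbb V$-valued. The function $F_0=f_0-H_0Y_0$ is bounded independently of $l$. For integers $M_k,M_k'$ put
\[
\sigma_k=\sigma(M_k\xi_k\cdot x),\quad\rho_k=\sigma(M_k't),\quad\chi_k=\prod_{j=1}^k\frac{1+\rho_j}2,\quad Y_k=(I+\sigma_k\Pi_k\Gamma_k)Y_{k-1},
\]
\[
U_k=\chi_kY_k+\sum_{j=1}^k(\chi_{j-1}-\chi_j)Y_j,\qquad
f_k=F_0+\chi_kH_kY_k+2\delta\sum_{j=1}^k(\chi_{j-1}-\chi_j)\sigma_jE_jY_j .
\]
Let $G_k=\chi_{k-1}\Gamma_kY_{k-1}$. By \eqref{id},
\[
U_k-U_{k-1}=\sigma_k\Pi_kG_k,\qquad f_k-f_{k-1}=\sigma_kG_k+\rho_k\chi_{k-1}\big(\tfrac12H_k-\sigma_k\delta E_k\big)Y_k .
\]
Let $M_{k_0}',M_{k_0},\dots,M_1',M_1$ tend to infinity in this order. By \eqref{fast}, $\|Tf_{k_0}-U_{k_0}\|_{s,q}\to0$. In the same limit each $\rho_k$ contributes a factor $\frac12$ to the integral below, and the $\sigma_k$ become independent signs. By \eqref{grow},
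\[
\liminf\|U_{k_0}\|_{s,q}^s\ge\lim\int\chi_{k_0}(t)\|Y_{k_0}(t)\|_q^s\,dt\ge\Big(2^{-d}(1+cq^2\delta^2)^{s/q}\Big)^l\|Y_0\|_{s,q}^s\ge2^l\|Y_0\|_{s,q}^s,
\]
provided $C_2$ is large.

Put $A=I+2\delta\sum_{j\le k_0}(\chi_{j-1}-\chi_j)\sigma_jE_j$. It is symmetric and $|A-I|\le2\delta$. Since $H_{k_0}=0$, we have $f_{k_0}=F_0+(A-I)U_{k_0}$. Hence $U=Tf_{k_0}$ is a periodic solution with data
\[
F=f_{k_0}-(A-I)U=F_0+(A-I)(U_{k_0}-U).
\]
For suitable frequencies, $\|F\|_{s,q}$ stays bounded as $l\to\infty$, while $\|U\|_{s,q}\to\infty$. Finally, mollify $A$ and $f_{k_0}$ in $x$, and define $U=Tf_{k_0}$ and $F=f_{k_0}-(A-I)U$ with the mollified functions. This changes both norms arbitrarily little.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $N=N(s,q)$, $C_3=\max\{1,C_2/c_2\}$ and $C_0=\max\{2C_2,8C_3\}$. Suppose that the estimate holds with one constant.

First let $N=\sqrt{sq}\ge C_3q$ or $N=\sqrt{s'q'}\ge C_3q'$. Apply the estimate on finitely many translates of $Q_1$ to a smooth periodic solution whose data vanish for $t<-\tau$, where $\tau\le\frac14$. We get $\|U\|_{s,q}\le\tilde C(\|u\|_{s,q}+\|F\|_{s,q})$. Since $u=\mathbb P\Div\int_{-\tau}^t(AU+F)$, interpolation gives, for every $\eta>0$,
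\[
\|u\|_{s,q}\le\eta\|U\|_{s,q}+\tilde C_\eta\|u\|_{L_s(W_q^{m-2})}\le\eta\|U\|_{s,q}+\tilde C_\eta\tau\big(\|U\|_{s,q}+\|F\|_{s,q}\big).
\]
Taking $\eta$ and then $\tau$ small, we obtain $\|U\|_{s,q}\le\tilde C\|F\|_{s,q}$. By \eqref{dual} and time reversal in $(-\tau,0)$, the same bound holds with $(2-m,s',q')$ in place of $(m,s,q)$. One of these two bounds contradicts Proposition \ref{lam} with $\delta=C_2/N$.

In all other cases $N\le C_3qq'$, so $8/(qq')\le C_0/N\le\frac12$. Take $A$, $\psi$ and $\alpha$ from the proof of (ii) with $p=q$, and let $\pi$ be the pressure, which is smooth away from the origin ($\pi=0$ if $m=1$). Let $\vartheta\in C^\infty(\R^2)$ be radial, zero near the origin and equal to $1$ for $r\ge1$. The pair $u_1=\nabla^\perp(\vartheta\psi)$, $\vartheta\pi$ solves the system up to an error in $C_c^\infty(\R^2)$. If $m=1$, this error is odd and hence is the divergence of a field in $C_c^\infty$. So in both cases $u_1$ is a solution with data $f_1\in C_c^\infty(\R^2)$.

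The solutions $u_\rho=\rho^\alpha u_1(x/\rho)$ have data $\rho^{-2/q}f_1(x/\rho)$, which are bounded in $L_q$ as $\rho\to0$. Also $u_\rho$ is bounded in $L_1(K_1)$. But $u_\rho=u$ for $r\ge\rho$, so $\|D^mu_\rho\|_{L_q(K_{1/2})}\to\infty$. This is again a contradiction.
\end{proof}

For the last part we use shear flows and convex integration. The failure of the Dini condition enters only through the next lemma, in which $\omega$ is as in Theorem \ref{T3}(iii).

\begin{lemma}\label{prof}
There are arbitrarily small $\ell>0$ and $\ell$-periodic $b\in C^\infty(\R)$ such that $\frac12\le b\le1$, $b=\frac12$ near $0$, $\fint_0^\ell b^{-1}\le\frac32$, and the mean oscillation of $b$ on every interval of length $2r$ is at most $\omega(r)$.
\end{lemma}

\begin{proof}
Let $w_j=\omega(2^{-j})$ and $\gamma_j=w_j-\frac12w_{j-1}$. By concavity $\gamma_j\ge0$, and $\sum\gamma_j=\infty$ because $\sum w_j=\infty$. Given $j_0\ge1$, let $\ell=2^{2-j_0}$ and choose finitely many $\alpha_j\in[0,c\gamma_j]$, $j\ge j_0$, with sum $\frac12$. Let $\phi\in C_c^\infty(-1,1)$ satisfy $0\le\phi\le1$ and $\phi=1$ near $0$. Let $\phi_j$ be the $\ell$-periodization of $\phi(2^jx)$, and put $b=1-\sum\alpha_j\phi_j$. Then $b=1$ on half of each period, so $\fint b^{-1}\le\frac32$.

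Given $r$, let $i\ge j_0$ be the least integer with $2^{-i}\le r$. The mean oscillation of $\phi_j$ on an interval of length $2r$ is at most $C2^{-|i-j|}$. Moreover, $\sum_{j_0\le j\le i}2^{j-i}\gamma_j\le w_i$ by telescoping, and $\sum_{j>i}2^{i-j}\gamma_j\le w_i$ by monotonicity. Hence the mean oscillation of $b$ is at most $Ccw_i\le\omega(r)$ if $c$ is small.
\end{proof}

In the next lemma we concentrate the error first on a short set of times, with a temporal corrector as in \cite{CL}, and then on the layers where $b=\frac12$. The second operation reduces its mass. Let $R=(-\frac14,\frac14)\times(-\frac18,-\frac1{16})\subset\R_x\times\R_t$.

\begin{lemma}\label{step}
Let $v\in C_c^\infty(R)$, let $a:\R\times(-1,0]\to[\frac12,1]$ be measurable, let $e=v_t-av_{xx}$ and let $\eta>0$. There are $\tilde v\in C_c^\infty(R)$ and $\tilde a$ with the following properties. Outside a set of times of measure at most $\eta$ we have $\tilde a=a$, and on that set $\tilde a=b(x)$ with $b$ from Lemma \ref{prof}. Moreover,
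\[
\|\tilde v_t-\tilde a\tilde v_{xx}\|_1\le\tfrac34\|e\|_1+\eta,\qquad\|\tilde v_{xx}-v_{xx}\|_1\le3\|e\|_1+\eta,\qquad|\tilde v-v|+|\tilde v_x-v_x|\le\eta .
\]
\end{lemma}

\begin{proof}
Choose $h\in C_c^\infty(R)$ close to $e$ in $L_1$. Choose a $1$-periodic $\rho\in C^\infty(\R)$, $\rho\ge0$, of mean one, whose support fills a small fraction of each period. Let $\varrho$ be a periodic primitive of $\rho-1$.

For $b$ as in Lemma \ref{prof}, put $\kappa=\frac12\fint b^{-1}\le\frac34$. Choose an $\ell$-periodic $\beta\in C^\infty(\R)$, $\beta\ge0$, of mean one and supported in $\{b=\frac12\}$. Then $(1-\kappa\beta)/b$ has mean zero. So there is an $\ell$-periodic $\chi$ of mean zero with $b\chi''=1-\kappa\beta$. It satisfies $\fint|\chi''|\le3$, $|\chi'|\le3\ell$ and $|\chi|\le3\ell^2$.

For an integer $M$, let $\tilde a=b$ where $\rho(Mt)>0$ and $\tilde a=a$ elsewhere, and let
\[
\tilde v=v+M^{-1}\varrho(Mt)h+\rho(Mt)\chi(x)h .
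\]
Let first $\ell\to0$ and then $M\to\infty$. Then $\tilde v-v$ and $\tilde v_x-v_x$ tend to zero uniformly, and, with uniform errors,
\[
\tilde v_{xx}-v_{xx}=\rho(Mt)\chi''h+o(1),\qquad
\tilde v_t-\tilde a\tilde v_{xx}=(e-h)+(a-\tilde a)v_{xx}+\kappa\beta\rho(Mt)h+o(1).
\]
The terms $e-h$ and $(a-\tilde a)v_{xx}$ are small in $L_1$ by the choice of $h$ and $\rho$. Since $h$ is uniformly continuous, $\|\beta\rho(Mt)h\|_1\to\|h\|_1$ and $\limsup\|\rho(Mt)\chi''h\|_1\le3\|h\|_1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
We use Lemma \ref{prof} with $\omega/\sqrt n$ in place of $\omega$. Start from $a_0=1$ and $v_0\in C_c^\infty(R)$ with $\|v_0\|_\infty=1$, and apply Lemma \ref{step} repeatedly with $\eta=2^{-k-2}$, $k\ge0$. The errors are summable in $L_1$. Hence $v_k$ and $(v_k)_x$ converge uniformly, and $(v_k)_{xx}$ converges in $L_1$. The limit $v$ is nonzero and supported in $\overline R$.

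By the Borel--Cantelli lemma, for a.e.\ $t$ the sequence $a_k(\cdot,t)$ is eventually constant. Its limit $a(\cdot,t)$ is either $1$ or one of the functions $b$. Therefore $v_t=av_{xx}$, and $A=a(x_1,t)I$ satisfies $\omega_A\le\omega$. The continuous fields
\[
u=v(x_1,t)\mathbf e_2\quad(m=2),\qquad u=v_x(x_1,t)\mathbf e_2\quad(m=1)
\]
are solutions with $\pi=0$ and $f=0$, and $|D^mu|=|v_{xx}|\in L_1$.

Suppose that $v_{xx}\in L_p$ for some $p>1$. Since $\omega(0+)=0$, Theorem \ref{T2} applies to $v\mathbf e_2$ with $p_0=p$ and $s=q=2$. It gives $v_{xx}\in L_2$, and so $v_t\in L_2$. As $v$ has compact support,
\[
\int av_{xx}^2=\int v_tv_{xx}=0.
\]
Thus $v=0$, a contradiction.
\end{proof}

\end{document}
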